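\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\begin{document}

\title[Burkholder--Davis--Gundy inequalities]{A characterization of the Burkholder--Davis--Gundy inequalities with variable exponents and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary discrete filtration, we determine all variable exponents with $0<p_-\le p_+<\infty$ and all weights for which the Burkholder--Davis--Gundy inequalities hold. If $p_->1$, the condition is that the errors in the one-step conditional Jensen inequality have a bounded sum. For a constant exponent this gives an explicit description of the weights, with no assumption on their jumps. The main tool is a theorem valid in every quasi-Banach function lattice: the lower square function estimate alone implies both Burkholder--Davis--Gundy inequalities. We also obtain criteria for the Burkholder--Rosenthal inequality, for the unconditionality of martingale differences and for the John--Nirenberg inequality.
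\end{abstract}
\maketitle

\section{Introduction}

Let $(\Omega,\F,\PP)$ be a probability space and let $p(\cdot)$ be a measurable function on $\Omega$ whose essential bounds satisfy $0<p_-\le p_+<\infty$. Let $w$ be a weight, that is, a strictly positive integrable function. Put
$$\varphi(t)=w\,t^{p(\cdot)},\qquad \rho(f)=\E\varphi(|f|).$$
The weighted variable Lebesgue space $L^{p(\cdot)}(w)$ is defined by the quasi-norm
$$\|f\|=\inf\{t>0:\rho(f/t)\le1\}.$$
The general theory of such spaces can be found in \cite{CF,DH}. On $\mathbb R^n$, the exponents for which the maximal operator is bounded were characterized by Diening \cite{Di}, and new criteria were recently given by Lerner \cite{Le1,Le2}.

Fix a filtration $(\F_n)_{n\ge0}$ and write $\E_n=\E(\cdot|\F_n)$ and $w_n=\E_nw$. A martingale Hardy space can be defined either by the maximal function $Mf$ or by the square function $Sf$. A basic question of the theory is whether the two definitions agree, that is, whether the Burkholder--Davis--Gundy inequalities
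\begin{equation}\label{BDG}
\|Mf\|\approx\|Sf\|\qquad\text{for all martingales } f
\end{equation}
hold. They hold in $L^p$ for $1\le p<\infty$, and also for $0<p<1$ if the filtration is regular \cite{BG,Da,Ga}.

Martingale Hardy spaces with variable exponents were introduced by Jiao, Zhou, Hao and Chen \cite{JZHC}. They used the condition $\PP(A)^{p_-(A)-p_+(A)}\le K$ as a substitute for log-H\"older continuity, where $p_\pm(A)$ are the bounds of $p(\cdot)$ on $A$. They also identified the main obstacle on general filtrations: the conditional Jensen inequality fails for a variable exponent \cite[Remark 3.8]{JZHC}. Jiao, Weisz, Wu and Zhou \cite{JWWZ} proved \eqref{BDG} for $p_-\ge1$ on atomic filtrations whose atoms satisfy that condition. For further work see \cite{LW,We,XWYJ}. These results give sufficient conditions.

As far as we know, a characterization has been missing even for a constant exponent. The $A_\infty$ condition on $w$ is sufficient for dyadic martingales \cite{GW}, and it is the correct condition for continuous martingales. For general filtrations the classical results add a bound on the jumps $w_{n+1}/w_n$; see \cite{BL,Ka,Se}. Some additional condition is needed, since Domelevo, Ivanisvili, Petermichl, Treil and Volberg \cite{DIPTV} showed that $A_\infty$ does not imply $\|f\|_{L^2(w)}\lesssim\|Sf\|_{L^2(w)}$. The spaces in which \eqref{BDG} holds for all filtrations simultaneously are known \cite{JS,Ki}, but that requirement forces rearrangement invariance.

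Our first goal is to characterize \eqref{BDG} in $L^{p(\cdot)}(w)$ with no assumption on the filtration. The answer is expressed through the amount by which Jensen's inequality fails in one step.

\begin{definition}\label{defect}
Let $\lambda\ge0$ be $\F_n$-measurable with $\rho(\lambda)<\infty$. The \emph{Jensen defect} at $\lambda$ is
$$\Gamma_n(\lambda)=\E_n\varphi(\lambda)-\essinf_y\E_n\varphi(y)\ \ge0,$$
where $y$ runs over the nonnegative $\F_{n+1}$-measurable functions with $\E_ny=\lambda$.
\end{definition}

In Theorem \ref{thmJensen} we prove that, for $p_->1$, \eqref{BDG} holds if and only if there is a constant $C$ such that
\begin{equation}\label{Gamma}
\E\sum_{n\ge0}\Gamma_n(\lambda_n)\le C
\end{equation}
for all nonnegative adapted sequences with $\|\sup_n\lambda_n\|\le1$. In Theorem \ref{thmAll} we give a criterion for the whole range $0<p_-\le p_+<\infty$. It consists of an $A_\infty$ condition of Fujii--Wilson type and a one-step condition on jumps. These conditions can hold when the operators $\E_n$ are not even uniformly bounded (Remark \ref{example}). Thus \eqref{BDG} is not governed by Doob's inequality.

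Our second goal is to describe the weights for a constant exponent. For $1<p<\infty$, Theorem \ref{thmWeights} shows that \eqref{BDG} holds in $L^p(w)$ if and only if
\begin{equation}\label{weight}
\E_m\sum_{n\ge m}\Big(w_n-\big(\E_nw_{n+1}^{-1/(p-1)}\big)^{1-p}\Big)\le Cw_m,\qquad m\ge0.
\end{equation}
For the dyadic filtration and $p=2$ the summand equals $|w_{n+1}-w_n|^2/w_n$, and \eqref{weight} becomes Buckley's summation condition \cite{Bu}; see also \cite{FKP}. The same theorem settles the case $0<p\le1$, which includes the weighted Davis inequality. In particular, we find all filtrations for which \eqref{BDG} holds in unweighted $L^p$ with $p<1$.

Both results rest on Theorem \ref{thmLattice}, which concerns an arbitrary function lattice. It shows that the single estimate $\sup_n\|f_n\|\lesssim\|Sf\|$ implies \eqref{BDG}. It also shows that the estimates behind the Davis decomposition and the atomic decomposition are necessary for \eqref{BDG}, as well as sufficient. As a consequence, martingale differences are unconditional in a Banach function lattice exactly when Doob's inequality holds in the lattice and in its associate space. Lastly, on regular atomic filtrations we show that \eqref{BDG} in $L^{p(\cdot)}$ is equivalent to the John--Nirenberg estimate of \cite{JZHC}, and we characterize both by a condition on single atoms.

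We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Constants depend only on $p_-$, $p_+$, the quasi-triangle constant and the constants in the hypotheses. We use the convention $0/0=0$, and empty sums and suprema are zero.

\section{Preliminaries and lemmas}

This section fixes the notation and collects three lemmas. For a sequence $(x_n)$ put $x_n^*=\max_{m\le n}|x_m|$ and $x^*=\sup_n|x_n|$. Martingales are real-valued, $df_0=f_0$, $df_n=f_n-f_{n-1}$ and $f^\tau=(f_{n\wedge\tau})$. We set $M_nf=f_n^*$,
$$S_nf=\Big(\sum_{m\le n}|df_m|^2\Big)^{1/2},\qquad s_nf=\Big(f_0^2+\sum_{m<n}\E_m|df_{m+1}|^2\Big)^{1/2},$$
and denote their limits by $Mf$, $Sf$ and $sf$. The filtration is \emph{regular} if there is $R_0\ge1$ such that $y\le R_0\E_ny$ for all $n$ and all $\F_{n+1}$-measurable $y\ge0$.

A \emph{function lattice} $X$ is given by a $[0,\infty]$-valued functional $\|\cdot\|$ on measurable functions with the following properties.
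\begin{enumerate}
\item It is homogeneous, it vanishes only at $0$, and $\|1\|<\infty$.
\item $\|f+g\|\le\kappa(\|f\|+\|g\|)$ for some constant $\kappa\ge1$.
\item $|f|\le|g|$ implies $\|f\|\le\|g\|$, and $0\le f_j\uparrow f$ implies $\|f_j\|\uparrow\|f\|$.
\end{enumerate}
The space $L^{p(\cdot)}(w)$ is a function lattice, with $\kappa=1$ if $p_-\ge1$. We shall use without comment that $\rho(f)$ lies between $\|f\|^{p_-}$ and $\|f\|^{p_+}$, and that $\varphi(ct)/\varphi(t)$ lies between $c^{p_-}$ and $c^{p_+}$.

All essential suprema and infima below are taken over families that are stable under pasting along countable $\F_n$-measurable partitions. Each of them is therefore the monotone limit of a sequence from its family.

A nonnegative adapted sequence $b=(b_n)$ is a \emph{Carleson sequence} if $\E_m\sum_{n\ge m}b_n\le1$ for all $m$. The first two lemmas are standard; compare \cite{Ga}.

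\begin{lemma}\label{lemCarleson}
Let $V\ge0$ be integrable.
\begin{enumerate}
\item Let $(c_n)$ be nonnegative and adapted. Then $\E\sum_nx_nc_n\le C\,\E(Vx^*)$ for all nonnegative adapted $(x_n)$ if and only if $\E_m\sum_{n\ge m}c_n\le C\,\E_mV$ for all $m$.
\item For every stopping time $\tau$,
$$\E\sup_{n\ge\tau}\E_nV=\sup_b\E\Big(V\sum_{n\ge\tau}b_n\Big),$$
where $b$ runs over the Carleson sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For necessity take $x_n=\chi_B\chi_{\{n\ge m\}}$ with $B\in\F_m$. For sufficiency let $\sigma_t=\inf\{n:x_n>t\}$. Then
$$\E\sum_nx_nc_n\le\int_0^\infty\E\sum_{n\ge\sigma_t}c_n\,dt\le C\int_0^\infty\E(V\chi_{\{x^*>t\}})\,dt.$$

(2) Part (1), with $1$ in place of $V$ and $x_n=\chi_{\{\tau\le n\}}\E_nV$, gives the inequality $\ge$. For the converse let $\nu$ be the first index in $[\tau,N]$ at which $\E_nV$ is largest, with $\nu=\infty$ if $\tau>N$. Then $b_n=\E_n\chi_{\{\nu=n\}}$ is a Carleson sequence, and $\E(V\sum_{n\ge\tau}b_n)=\E\max_{\tau\le n\le N}\E_nV$. Let $N\to\infty$.
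\end{proof}

\begin{lemma}\label{lemEnergy}
Let $b$ be a Carleson sequence, and put
$$Z_n=\E_n\sum_{m\ge n}b_m,\qquad u_n=\E_n\sum_{m\ge0}b_m=\sum_{m<n}b_m+Z_n.$$
Then $|du_m|\le1$ and $\E_m\sum_{n>m}|du_n|^2\le2$ for all $m$.
\end{lemma}

\begin{proof}
We have $0\le Z_m\le1$, $du_0=Z_0$, and $du_m=Z_m-\E_{m-1}Z_m$ for $m\ge1$. Moreover,
$$\E_m\sum_{n>m}|du_n|^2\le\E_m\Big(\sum_{n\ge m}b_n\Big)^2\le2\E_m\sum_{n\ge m}b_nZ_n\le2.\qedhere$$
\end{proof}

The third lemma is a substitute for Gundy's reverse $L\log L$ inequality \cite{Gu} that needs no regularity. For $a,b\ge0$ put
$$\eta(a,b)=\frac{(a-b)^2}{a+b}.$$

\begin{lemma}\label{lemEta}
Let $V>0$ be integrable, $V_n=\E_nV$, and let $\tau$ be a stopping time. Then
$$\E\sum_{n\ge\tau}\eta(V_n,V_{n+1})\le8\,\E\sup_{n\ge\tau}V_n.$$
\end{lemma}

\begin{proof}
Arguing on each set $\{\tau=m\}$, we may assume $\tau=0$. For $r>0$ let $F_r(v)=v\log(v/r)+2r$ if $0<v\le r$, and $F_r(v)=2v$ if $v>r$. We claim that for $0<a\le r$ and $b>0$,
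\begin{equation}\label{Taylor}
F_r(b)-F_r(a)-\big(1+\log(a/r)\big)(b-a)\ge\tfrac14\eta(a,b).
\end{equation}
For $b\le r$ this follows from Taylor's formula, as $F_r''(v)=1/v$. For $b>r$ the left side is at least
$$\frac{(r-a)^2}{2r}+(b-r)\ge\frac{(r-a)^2+(b-r)^2}{2b}\ge\frac{(b-a)^2}{4b}.$$
Put $U_n=F_{V_n^*}(V_n)$. Then $0\le U_n\le2V_n^*$ and $U_{n+1}=F_{V_n^*}(V_{n+1})$. By \eqref{Taylor}, $\E_n\eta(V_n,V_{n+1})\le4(\E_nU_{n+1}-U_n)$. It remains to take expectations and sum.
\end{proof}

\section{Martingale inequalities in function lattices}

In this section $X$ is any function lattice. We reduce \eqref{BDG} to two inequalities for positive sequences.

Let $\tau=(\tau_k)_{k\in\mathbb Z}$ be a family of stopping times, not necessarily monotone in $k$, and let $b=(b^k)_{k\in\mathbb Z}$ be a family of Carleson sequences. Put
$$R(\tau)=\sum_k2^k\chi_{\{\tau_k<\infty\}},\qquad \Sigma(\tau,b)=\sum_k2^k\sum_{n\ge\tau_k}b_n^k.$$
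The first inequality is
\begin{equation}\tag{C}\label{C}
\|\Sigma(\tau,b)\|\le C\|R(\tau)\|\qquad\text{for all }\tau\text{ and }b.
\end{equation}
The second is that, for all nonnegative adapted $(y_n)_{n\ge1}$,
\begin{equation}\tag{D}\label{D}
\Big\|\sum_n\E_ny_{n+1}\Big\|\le C\Big\|\sum_ny_{n+1}+\sup_n\E_ny_{n+1}\Big\|.
\end{equation}
Without the supremum, \eqref{D} would be the dual Doob inequality. By monotone convergence it suffices to check either inequality for bounded families with finitely many nonzero terms.

\begin{lemma}\label{lemNec}
\begin{enumerate}
\item If $\sup_n\|f_n\|\lesssim\|Sf+sf\|$ for all martingales, then \eqref{C} holds.
\item If $\sup_n\|f_n\|\lesssim\|Sf\|$ for all martingales, then \eqref{D} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K_N$ be the least constant in \eqref{C} for families with $b_n^k=0$ unless $n\le N$ and $|k|\le N$. Since $b_n^k\le1$, we have $K_N\le N+1$. For such a family let $u^k$ and $Z^k$ be as in Lemma \ref{lemEnergy}. By that lemma,
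$$c_n^k=\tfrac15\big(|du_n^k|^2+\E_n|du_{n+1}^k|^2\big)$$
defines Carleson sequences with the same restriction on $n$ and $k$. Consider the martingale $f=\sum_k2^k\big(u^k-(u^k)^{\tau_k}\big)$. On $\{\tau_k\le N\}$ we have $u_N^k-u_{\tau_k}^k=\sum_{n\ge\tau_k}b_n^k-Z_{\tau_k}^k$. Hence
$$\Sigma(\tau,b)\le|f_N|+R(\tau).$$
On the other hand, for every $\varepsilon>0$,
$$Sf+sf\le2\sum_k2^k\Big(5\sum_{n\ge\tau_k}c_n^k\Big)^{1/2}\le5\varepsilon\,\Sigma(\tau,c)+\varepsilon^{-1}R(\tau).$$
It follows that $K_N\lesssim1+\varepsilon K_N+\varepsilon^{-1}$. For small $\varepsilon$ this bounds $K_N$ independently of $N$.

(2) Let $(y_n)$ be bounded with finitely many nonzero terms. Put $e_n=\E_ny_{n+1}$, $A=\sum_ne_n$ and $G=\sum_ny_{n+1}+e^*$. The martingale $f_n=\sum_{m<n}(e_m-y_{m+1})$ satisfies $A\le|f_N|+G$ for large $N$, and
$$Sf\le(GA)^{1/2}+G\le\varepsilon A+(1+\varepsilon^{-1})G.$$
Since $\|A\|<\infty$, a small $\varepsilon$ gives $\|A\|\lesssim\|G\|$.
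\end{proof}

The next lemma uses the stopping times of the atomic decomposition, as in \cite[Theorem 4.2]{JZHC}.

\begin{lemma}\label{lemAtomic}
Assume \eqref{C}, and let $T$ be one of $M$, $S$, $s$. Let $g$ be a martingale with $g_0=0$, and let $(r_n)$ be a nondecreasing adapted sequence such that
$$|dg_{n+1}|\le r_n,\qquad T_{n+1}g\le r_n,\qquad n\ge0.$$
Then $\|Mg\|+\|Sg\|\lesssim\|r^*\|$.
\end{lemma}

\begin{proof}
We may assume $r^*<\infty$ a.e. Let $\tau_k=\inf\{n:r_n>2^k\}$ and $g^k=g^{\tau_{k+1}}-g^{\tau_k}$. Then
$$g=\sum_kg^k,\qquad |dg_n^k|\le2^{k+1},\qquad Tg^k\le2^{k+2},\qquad R(\tau)\le2r^*.$$
For each of the three choices of $T$, it follows that $g^k$ is bounded in $L^2$ and that $\E_m|g_\infty^k-g_m^k|^2\le2^{2k+4}$.

Let $T'$ be $M$ or $S$, with $T'_{-1}=0$. We have
$$T'g^k-T'_{m-1}g^k\le|dg_m^k|+T'\big(g^k-(g^k)^m\big).$$
By the conditional Doob inequality in $L^2$, or by orthogonality, $\E_m$ of the right side is at most $10\cdot2^k$. Thus $b_n^k=(T'_ng^k-T'_{n-1}g^k)/(10\cdot2^k)$ is a Carleson sequence, and it vanishes for $n\le\tau_k$. Therefore $T'g\le\sum_kT'g^k=10\,\Sigma(\tau,b)$, and \eqref{C} applies.
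\end{proof}

\begin{theorem}\label{thmLattice}
For every filtration and every function lattice, the following are equivalent.
\begin{enumerate}
\item $\sup_n\|f_n\|\lesssim\|Sf\|$ for all martingales.
\item The inequalities \eqref{BDG} hold.
\item $\|Mu\|\lesssim\|Mv\|$ whenever $u$ and $v$ are martingales starting at $0$ with $du_{n+1}=\varepsilon_ndv_{n+1}$ for some adapted signs $\varepsilon_n$.
\item For every submartingale $Y$, with $a_n=\E_nY_{n+1}-Y_n$,
$$\Big\|\sum_na_n\Big\|\lesssim\|Y^*+a^*\|.$$
\item Both \eqref{C} and \eqref{D} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1) and (3). Lemma \ref{lemNec} shows that (1) implies (5).

$(3)\Rightarrow(4)$. Consider the martingale $u_n=\sum_{m<n}a_m-Y_n+Y_0$. It satisfies
$$|du_n|\le a^*+2Y^*,\qquad u_n-u_m\ge-2Y^*\quad(m\le n).$$
Define $v_0=0$ and $dv_{n+1}=\varepsilon_ndu_{n+1}$, where $\varepsilon_n=1$ if $v_n\le0$ and $\varepsilon_n=-1$ otherwise. Suppose $v_n>0$, and let $m\le n$ be the least index such that $v_m,\dots,v_n$ are all positive. Then $v_m\le|du_m|$ and $v_n-v_m=u_m-u_n\le2Y^*$. The case $v_n\le0$ is symmetric. Hence $Mv\le a^*+4Y^*$. Since $\sum_na_n\le Mu+2Y^*$, we obtain (4).

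$(4)\Rightarrow(5)$. For \eqref{D} take $Y_n=y_1+\dots+y_n$. For \eqref{C} take $Y_n=\sum_k2^k(Z_{n\wedge\tau_k}^k-Z_n^k)$, with $Z^k$ as in Lemma \ref{lemEnergy}. Then $a_n=\sum_k2^k\chi_{\{\tau_k\le n\}}b_n^k$, and both $Y^*$ and $a^*$ are at most $R(\tau)$.

$(5)\Rightarrow(2)$. We use the decomposition of Davis \cite{Da}. We may assume $f_0=0$. Write $d_n=df_n$, and put
$$z_{n+1}=d_{n+1}\chi_{\{|d_{n+1}|>2d_n^*\}},\qquad e_n=|\E_nz_{n+1}|.$$
Since $|z_{n+1}|\le2(d_{n+1}^*-d_n^*)$, we have $\sum_n|z_{n+1}|\le2d^*$. Since $\E_nd_{n+1}=0$, we have $e_n\le2d_n^*$. Apply \eqref{D} to
$$y_{n+1}=\frac{e_n}{\E_n|z_{n+1}|}\,|z_{n+1}|\le|z_{n+1}|.$$
This gives $\|\sum_ne_n\|\lesssim\|d^*\|$. Let $h$ be the martingale with $h_0=0$ and $dh_{n+1}=z_{n+1}-\E_nz_{n+1}$, and let $v_n=\sum_{m\le n}|dh_m|$. Then $\|v^*\|\lesssim\|d^*\|$, and $g=f-h$ satisfies $|dg_{n+1}|\le4d_n^*$.

Let $T$ be $M$ or $S$. Lemma \ref{lemAtomic} applies to $g$ with $r_n=T_nf+v_n+4d_n^*$. Since $d^*\le2Tf$ and $Mh,Sh\le v^*$, we conclude that $\|Mf\|+\|Sf\|\lesssim\|Tf\|$.
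\end{proof}

Condition \eqref{C} alone characterizes the Burkholder--Rosenthal inequality \cite{Bur}.

\begin{theorem}\label{thmRosenthal}
Condition \eqref{C} holds if and only if
\begin{equation}\label{Ros}
\|Mf\|\lesssim\|sf+(df)^*\|\qquad\text{for all martingales }f.
\end{equation}
If the filtration is regular, then \eqref{C} is also equivalent to \eqref{BDG}.
\end{theorem}

\begin{proof}
By Lemma \ref{lemNec}(1), \eqref{Ros} implies \eqref{C}. Conversely, assume \eqref{C}, and let $f_0=0$ and $sf<\infty$ a.e. Put $t_n=s_{n+1}f+2d_n^*$ and $z_{n+1}=d_{n+1}\chi_{\{|d_{n+1}|>t_n\}}$. Then $\sum_n|z_{n+1}|\le2d^*$ and
$$\E_n|z_{n+1}|\le\frac{\E_n|d_{n+1}|^2}{s_{n+1}f}\le2(s_{n+1}f-s_nf).$$
Define $h$ and $g$ from $(z_n)$ as in the preceding proof. Then $Mh\le2d^*+2sf$, $|dg_{n+1}|\le2t_n$ and $s_{n+1}g\le s_{n+1}f$. Lemma \ref{lemAtomic} with $r_n=2t_n$ gives \eqref{Ros}.

If the filtration is regular, the martingale in the proof of Lemma \ref{lemNec}(2) satisfies $|df_{n+1}|\le R_0e_n$. Hence $sf+(df)^*\le2R_0(GA)^{1/2}$, and that proof derives \eqref{D} from \eqref{Ros}. Now use Theorem \ref{thmLattice}.
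\end{proof}

Suppose that $\kappa=1$ and that $X$ embeds continuously in $L^1$. The associate space $X'$, with norm $\sup\{\E|fg|:\|f\|\le1\}$, has the same properties, and $X''=X$ \cite[Chapter 1]{BS}. The following corollary is a martingale counterpart of Rutsky's theorem on singular integrals \cite{Ru}. We identify $f\in L^1$ with the martingale $(\E_nf)$.

\begin{corollary}\label{corUnc}
For such $X$, the operators $f\mapsto\sum_{n\le N}\varepsilon_ndf_n$, with $N\ge0$ and constant signs $\varepsilon_n$, are uniformly bounded on $X$ if and only if $M$ is bounded on both $X$ and $X'$.
\end{corollary}

\begin{proof}
Suppose these operators are uniformly bounded on $X$. They are symmetric, so they are uniformly bounded on $X'$ too. By Khintchine's inequality $S$ is bounded on both spaces. For bounded $g$,
$$|\E(f_Ng)|=\Big|\sum_{n\le N}\E(df_n\,dg_n)\Big|\le\|Sf\|\,\|Sg\|_{X'}\lesssim\|Sf\|\,\|g\|_{X'}.$$
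Thus Theorem \ref{thmLattice}(1) holds, and so $\|Mf\|\lesssim\|Sf\|\lesssim\|f\|$. The same argument applies to $X'$.

The converse is classical in spirit \cite{Ga}. For a submartingale $Y$ and bounded $g\ge0$, summation by parts gives
$$\E\Big(g\sum_{n<N}a_n\Big)\le\E\sum_{n<N}g_n^*(Y_{n+1}-Y_n)\le2\E(Y^*Mg).$$
Hence the boundedness of $M$ on $X'$ implies Theorem \ref{thmLattice}(4). Then $\|\sum_{n\le N}\varepsilon_ndf_n\|\lesssim\|Sf\|\lesssim\|Mf\|\lesssim\|f\|$.
\end{proof}

\begin{remark}\label{remUpper}
The inequality $\|Sf\|\lesssim\|Mf\|$ does not imply \eqref{BDG}. Let $X=L^\infty$ and $\Omega=\{0,1,\dots\}$ with $\PP\{j\ge n\}=1/(n+1)$, and let $\F_n$ be generated by the points $0,\dots,n-1$. Each $df_{n+1}$ equals some number $-c_n$ at $n$, equals $c_n/(n+1)$ on $\{j>n\}$, and vanishes elsewhere. Therefore $\|Sf\|_\infty\lesssim\|Mf\|_\infty$. For $c_n\equiv1$, however, $Sf$ is bounded and $Mf$ is not.
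\end{remark}

\section{Characterization for variable exponents}

From now on $X=L^{p(\cdot)}(w)$. We first express \eqref{C} and \eqref{D} in terms of $\varphi$, and then combine them into \eqref{Gamma} when $p_->1$.

For a family of stopping times put
$$\mu(\tau)=\sum_k\E\big(\varphi(2^k)\chi_{\{\tau_k<\infty\}}\big).$$
Comparing geometric sums with their largest terms, we get $\mu(\tau)\approx\rho(R(\tau))$. The following is a variable form of the $A_\infty$ condition of Fujii and Wilson \cite{Fu,Wi}:
\begin{equation}\tag{W}\label{W}
\sum_k\E\sup_{n\ge\tau_k}\E_n\varphi(2^k)\le C\qquad\text{whenever }\mu(\tau)\le1.
\end{equation}
Shifting the index $k$ shows that the bound $\mu(\tau)\le1$ may be replaced by $\mu(\tau)\lesssim1$, at the cost of changing $C$.

\begin{proposition}\label{propW}
Conditions \eqref{C} and \eqref{W} are equivalent.
\end{proposition}

\begin{proof}
Write $B^k=\sum_{n\ge\tau_k}b_n^k$. By Lemma \ref{lemCarleson}(2), condition \eqref{W} says that
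\begin{equation}\label{W2}
\sum_k\E\big(\varphi(2^k)B^k\big)\le C\qquad\text{for all $b$, whenever }\mu(\tau)\le1.
\end{equation}
Given $\Lambda>0$, put $\tau^0=\tau$ and, for $j\ge1$,
$$\tau_k^j=\inf\Big\{m\ge\tau_k:\sum_{n=\tau_k}^mb_n^k>j\Lambda\Big\}.$$
Then
\begin{equation}\label{layers}
B^k\le\Lambda\sum_{j\ge0}\chi_{\{\tau_k^j<\infty\}},\qquad \Lambda\chi_{\{\tau_k^{j+1}<\infty\}}\le\sum_{n\ge\tau_k^j}b_n^k.
\end{equation}

Assume \eqref{C} and take $\Lambda=2C$. The second inequality in \eqref{layers} gives $\|R(\tau^j)\|\le2^{-j}\|R(\tau)\|$. If $\mu(\tau)\le1$, it follows that $\mu(\tau^j)\lesssim2^{-jp_-}$. The first inequality now gives \eqref{W2}.

Assume \eqref{W2}. We claim that, if $\Lambda$ is large enough,
\begin{equation}\label{decay}
\|R(\tau^{j+1})\|\le(2\kappa)^{-1}\|R(\tau^j)\|.
\end{equation}
We may suppose $0<\|R(\tau^j)\|<\infty$. A shift of the index $k$ multiplies both sides by the same power of $2$. So we may suppose $c\le\|R(\tau^j)\|\le2c$, where $c=c(p_-,p_+)$ is so small that this forces $\mu(\tau^j)\le1$. By \eqref{W2} and \eqref{layers}, $\mu(\tau^{j+1})\le C/\Lambda$, which proves \eqref{decay}. Consequently,
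$$\|\Sigma(\tau,b)\|\le\Lambda\sum_{j\ge0}\kappa^{j+1}\|R(\tau^j)\|\le2\kappa\Lambda\|R(\tau)\|.\qedhere$$
\end{proof}

The next quantity measures how much conditional mean a jump can carry while adding little to the modular.

\begin{definition}
Let $K\ge1$, and let $\lambda\ge0$ be $\F_n$-measurable with $\rho(\lambda)<\infty$. Denote by $\gamma_n^K(\lambda)$ the essential supremum of $\E_nz$ over all $\F_{n+1}$-measurable $z\ge0$ such that $\E_nz\le1$ and
\begin{equation}\label{cheap}
K\,\E_n\big(\varphi(\lambda+\lambda z)-\varphi(\lambda)\big)\le\E_n\varphi(\lambda)\cdot\E_nz.
\end{equation}
For a nonnegative nondecreasing adapted sequence $\lambda=(\lambda_n)$ put
$$\mathcal N_K(\lambda)=\sum_n\gamma_n^K(\lambda_n)\chi_{\{\lambda_n>\lambda^*/4\}}.$$
The \emph{jump condition} requires that, for some $K$ and all such sequences,
\begin{equation}\tag{J}\label{J}
\rho\big(\lambda^*\chi_{\{\mathcal N_K(\lambda)>K\}}\big)\le\tfrac12\qquad\text{whenever }\rho(\lambda^*)\le1.
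\end{equation}
\end{definition}

\begin{proposition}\label{propJ}
Conditions \eqref{D} and \eqref{J} are equivalent.
\end{proposition}

\begin{proof}
Assume \eqref{J}, and let $\Lambda=32\cdot4^{p_+}K$. Let $(y_n)$ be a nonzero bounded sequence as in \eqref{D}, with finitely many nonzero terms. Put
$$e_n=\E_ny_{n+1},\quad A_n=\sum_{m\le n}e_m,\quad G_n=\sum_{1\le m\le n}y_m+e_n^*,\quad \lambda_n=G_n+\frac{A_n}\Lambda.$$
By homogeneity we may assume $\rho(\lambda^*)=1$. Note that $\lambda_n+y_{n+1}\le\lambda_{n+1}$ and $\zeta_n:=e_n/\lambda_n\le1$. Let $B_n\in\F_n$ be the set on which \eqref{cheap} holds with $\lambda=\lambda_n$ and $z=y_{n+1}/\lambda_n$. Then $\zeta_n\chi_{B_n}\le\gamma_n^K(\lambda_n)$, while
\begin{equation}\label{expensive}
\E\sum_n\varphi(\lambda_n)\zeta_n\chi_{B_n^c}\le K\,\E\sum_n\big(\varphi(\lambda_{n+1})-\varphi(\lambda_n)\big)\le K.
\end{equation}
Let $F=\{A^*>\Lambda G^*\}$, so that $\lambda^*<2A^*/\Lambda$ on $F$. At a point of $F$ consider the indices with $A_n\ge A^*/2$. They satisfy $\lambda_n>\lambda^*/4$, and the sum of $\zeta_n$ over them is at least $A^*/(2\lambda^*)>\Lambda/4$. Since $K\le\Lambda/8$, on $F\cap\{\mathcal N_K(\lambda)\le K\}$ we get
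$$\sum_n\varphi(\lambda_n)\zeta_n\chi_{B_n^c}\ge\frac\Lambda8\,4^{-p_+}\varphi(\lambda^*)=4K\varphi(\lambda^*).$$
By \eqref{J} and \eqref{expensive}, $\rho(\lambda^*\chi_F)\le3/4$. Outside $F$ we have $\lambda^*\le2G^*$, so $\rho(2G^*)\ge1/4$. Hence $\|A^*\|\le\Lambda\lesssim\|G^*\|$, which is \eqref{D}.

Now assume \eqref{D}. Let $\Lambda\ge1$ and $K\ge2\Lambda$ be constants to be chosen, and let $\lambda$ be as in \eqref{J}. Choose $z_{n+1}$ admissible in the definition of $\gamma_n^K(\lambda_n)$ with $\E_nz_{n+1}\ge\gamma_n^K(\lambda_n)/2$. Starting from $A_0=Y_0=0$, define recursively
$$y_{n+1}=\lambda_nz_{n+1}\chi_{\{A_n\le\Lambda\lambda_n,\ Y_n\le\lambda_n\}},\qquad e_n=\E_ny_{n+1},$$
$$A_{n+1}=A_n+e_n,\qquad Y_{n+1}=Y_n+y_{n+1}.$$
Then $e_n\le\lambda_n$ and, by induction, $A_{n+1}\le2\Lambda\lambda_n$. So for each $t>0$ the sum of $e_n/\lambda_n$ over the indices with $t/2<\lambda_n\le t$ is at most $4\Lambda$. Taking $t=2^{-j}\lambda^*$, $j\ge0$, we get $\sum_n\varphi(\lambda_n)e_n/\lambda_n\lesssim\Lambda\varphi(\lambda^*)$. Thus \eqref{cheap} gives
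\begin{equation}\label{cost}
\E\Theta\lesssim\frac\Lambda K,\qquad\text{where }\ \Theta=\sum_n\big(\varphi(\lambda_n+y_{n+1})-\varphi(\lambda_n)\big).
\end{equation}
Whenever $y_{n+1}>0$ we have $Y_{n+1}\le\lambda_n+y_{n+1}$. Hence $\varphi(Y^*)\le\varphi(\lambda^*)+\Theta$, and so $\|Y^*\|\lesssim1$. By \eqref{D}, $\|A^*\|\le C_1$ with $C_1$ independent of $\Lambda$ and $K$.

At a point where $Y^*>\lambda^*/4$, consider the indices with $y_{n+1}>0$ and $Y_{n+1}\ge Y^*/2$. They satisfy $Y^*/2\le\lambda_n+y_{n+1}\le5Y^*$, and the sum of $y_{n+1}$ over them is at least $Y^*/2$. Since
$$\varphi(s+y)-\varphi(s)\ge\min(1,p_-)\,\varphi(s+y)\frac y{s+y},$$
we have $\Theta\gtrsim\varphi(\lambda^*)$ at such a point.

At a point where $\lambda^*>0$, $Y^*\le\lambda^*/4$ and $A^*\le\Lambda\lambda^*/4$, the indicator in the definition of $y_{n+1}$ equals $1$ whenever $\lambda_n>\lambda^*/4$. There $A^*\ge\lambda^*\mathcal N_K(\lambda)/8$, and so $\mathcal N_K(\lambda)\le2\Lambda\le K$. Together with \eqref{cost}, these two observations give
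$$\rho\big(\lambda^*\chi_{\{\mathcal N_K(\lambda)>K\}}\big)\le C\frac\Lambda K+\rho\Big(\frac{4A^*}\Lambda\Big).$$
Choosing first $\Lambda$ and then $K$ large, we obtain \eqref{J}.
\end{proof}

Combining the two propositions with Theorems \ref{thmLattice} and \ref{thmRosenthal}, we arrive at the criterion for the whole range of exponents.

\begin{theorem}\label{thmAll}
Let $0<p_-\le p_+<\infty$, and let the weight and the filtration be arbitrary. Then \eqref{BDG} holds in $L^{p(\cdot)}(w)$ if and only if \eqref{W} and \eqref{J} hold. The inequality \eqref{Ros} holds if and only if \eqref{W} holds.
\end{theorem}

For $p_->1$, strict convexity merges the two conditions into one.

\begin{theorem}\label{thmJensen}
Let $1<p_-\le p_+<\infty$, and let the weight and the filtration be arbitrary. Then \eqref{BDG} holds in $L^{p(\cdot)}(w)$ if and only if \eqref{Gamma} holds. Equivalently, there is a constant $C$ such that
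\begin{equation}\label{sumJensen}
\sum_{n<N}\int_\Omega(\E_ny_{n+1})^{p(\cdot)}w\,d\PP\le C+\sum_{n<N}\int_\Omega y_{n+1}^{p(\cdot)}\,w\,d\PP
\end{equation}
for all $N$ and all nonnegative adapted $(y_n)$ with $\|\sup_n\E_ny_{n+1}\|\le1$.
\end{theorem}

\begin{proof}
By pasting, $\E\Gamma_n(\lambda)$ is the supremum of $\rho(\lambda)-\rho(y)$ over the functions $y$ of Definition \ref{defect}. So \eqref{Gamma} and \eqref{sumJensen} are equivalent.

\emph{Sufficiency.} We verify Theorem \ref{thmLattice}(4). We may assume that the submartingale $Y$ is constant from time $N$ on, and that $0<\|Y^*+a^*\|<\infty$. For $\Lambda\ge1$ put
$$A_n=\sum_{m\le n}a_m,\qquad G_n=Y_n^*+a_n^*,\qquad r_n=G_n+\frac{A_n}\Lambda,$$
$$U_n=2r_n+Y_n,\qquad \lambda_n=U_n+a_n.$$
Since $r^*\le(N+1)G^*$, we may normalize so that $\rho(3r^*)=1$. We have $r_n\le U_n\le\lambda_n\le3r_n$ and $\E_nU_{n+1}\ge\lambda_n$. Apply \eqref{sumJensen} to $y_{n+1}=\lambda_nU_{n+1}/\E_nU_{n+1}\le U_{n+1}$. This gives
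$$\E\sum_{n<N}w\,r_n^{p(\cdot)-1}a_n\le\sum_{n<N}\big(\rho(\lambda_n)-\rho(U_n)\big)\le C+\rho(U_N)\le C+1.$$
On $F=\{A^*>\Lambda G^*\}$, the indices with $A_n\ge A^*/2$ satisfy $r_n>r^*/4$, and the sum of $a_n$ over them exceeds $\Lambda r^*/4$. Hence
$$12^{-p_+}\Lambda\,\rho(3r^*\chi_F)\le C+1.$$
Take $\Lambda=2\cdot12^{p_+}(C+1)$. Since $r^*\le2G^*$ outside $F$, we get $\rho(6G^*)\ge1/2$. Therefore $\|A^*\|\le\Lambda\lesssim\|G^*\|$.

\emph{Necessity.} By Theorems \ref{thmLattice} and \ref{thmAll} we may use \eqref{D} and \eqref{W}. To prove \eqref{sumJensen} we may assume that $y_{n+1}=0$ for $n\ge N$, that all $\rho(y_n)$ are finite, and that some $y_n$ is nonzero. Put $\lambda_n=\E_ny_{n+1}$, so that $\rho(\lambda^*)\le1$.

Let $\Delta(s,t)=\varphi(t)-\varphi(s)-\varphi'(s)(t-s)$ for $s,t\ge0$. Taylor's formula gives $\Delta(s,t)\gtrsim w(s+t)^{p(\cdot)-2}(t-s)^2$. Hence there is $c=c(p_-,p_+)>0$ such that
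\begin{equation}\label{convex}
\Delta(s,t)\ge c\,\varphi'(s)\frac{(t-s)^2}{s+t},\qquad\text{and}\qquad\Delta(s,t)\ge c\,\varphi(t)\ \text{ if }t\ge2s.
\end{equation}
We also have
\begin{equation}\label{Young}
\varphi'(s)\,t\le p_+\big(\varphi(s)+\varphi(t)\big).
\end{equation}
Put $\alpha_n=\E_n\varphi'(\lambda_n)$ and $\beta_n=\E_{n+1}\varphi'(\lambda_n)$. By \eqref{Young}, their products with $\lambda_n$ and $y_{n+1}$ are integrable, and $\E\big(\alpha_n(y_{n+1}-\lambda_n)\big)=0$. Therefore $\rho(\lambda_n)-\rho(y_{n+1})=\E J_n$, where
$$J_n=(\alpha_n-\beta_n)(y_{n+1}-\lambda_n)-\E_{n+1}\Delta(\lambda_n,y_{n+1}).$$

We separate the large values of $y_{n+1}$. Starting from $\bar y_0=0$, define
$$r_n=2\max(\lambda_n^*,\bar y_n^*),\qquad \bar y_{n+1}=y_{n+1}\chi_{\{y_{n+1}>r_n\}}.$$
Then $\sum_n\bar y_{n+1}\le r^*$, $\E_n\bar y_{n+1}\le r^*$ and $0<\|r^*\|<\infty$. On $\{y_{n+1}>r_n\}$, \eqref{convex} gives
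$$J_n\le\alpha_n\bar y_{n+1}-c\,\E_{n+1}\varphi(\bar y_{n+1}).$$
On the complement $x=|y_{n+1}-\lambda_n|$ is at most $r_n$, and \eqref{convex} gives
$$J_n\le|\alpha_n-\beta_n|\,x-\frac{c\beta_nx^2}{2r_n}\lesssim r_n\,\eta(\alpha_n,\beta_n).$$
For the last step, maximize over $x$ if $\beta_n\ge\alpha_n/2$, and use $|\alpha_n-\beta_n|\le3\eta(\alpha_n,\beta_n)$ otherwise. Summing, we obtain
\begin{equation}\label{three}
\sum_n\E J_n\le\E\sum_n\alpha_n\bar y_{n+1}+C\,\E\sum_nr_n\eta(\alpha_n,\beta_n)-c\,\rho(\bar y^*).
\end{equation}

We show that the first two terms on the right are $\lesssim\|r^*\|$. By \eqref{Young} and homogeneity, $\E(\varphi'(\lambda^*)g)\le2p_+\|g\|$ for $g\ge0$. Thus \eqref{D} gives
$$\E\sum_n\alpha_n\bar y_{n+1}\le\E\Big(\varphi'(\lambda^*)\sum_n\E_n\bar y_{n+1}\Big)\lesssim\|r^*\|.$$
For the second term put $t_n=\lambda_n^*+r_n/\|r^*\|$ and $\tau_k=\inf\{n:t_n>2^k\}$. Then $\|t^*\|\le2$, so $\mu(\tau)\lesssim1$. Take versions of $V_n^s=\E_n\varphi''(s)$ that are jointly measurable in $s>0$ and the point of $\Omega$. Since $\lambda_n$ is $\F_n$-measurable,
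$$\alpha_n=\int_0^{\lambda_n}V_n^s\,ds,\qquad \beta_n=\int_0^{\lambda_n}V_{n+1}^s\,ds.$$
By the Cauchy--Schwarz inequality, $\eta(\alpha_n,\beta_n)\le\int_0^{t_n}\eta(V_n^s,V_{n+1}^s)\,ds$. We split according to $2^k<t_n\le2^{k+1}$ and use Lemma \ref{lemEta}:
$$\E\sum_nt_n\eta(\alpha_n,\beta_n)\le8\sum_k2^{k+1}\int_0^{2^{k+1}}\E\sup_{n\ge\tau_k}V_n^s\,ds.$$
For $0<s\le t$ we have $\varphi''(s)\le p_+^2(s/t)^{p_--2}t^{-2}\varphi(t)$. Since $p_->1$, the right side above is at most a constant times $\sum_k\E\sup_{n\ge\tau_k}\E_n\varphi(2^k)$, which is bounded by \eqref{W}. As $r_n\le\|r^*\|t_n$, the second term in \eqref{three} is $\lesssim\|r^*\|$.

Finally $\|r^*\|\le2+2\|\bar y^*\|$, and \eqref{three} becomes
$$\sum_n\E J_n\le C+C\|\bar y^*\|-c\,\rho(\bar y^*).$$
The right side is bounded above, because $\rho(\bar y^*)\ge\|\bar y^*\|^{p_-}$ when $\|\bar y^*\|\ge1$. This proves \eqref{sumJensen}.
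\end{proof}

\begin{remark}\label{example}
(1) Let $\F_n=\sigma(\xi_1,\dots,\xi_n)$, where the $\xi_n$ are independent and $\PP(\xi_n>0)=1/2$. They may be random signs or Gaussian variables. Let $\nu$ be the first $n$ with $\xi_n>0$. Take $w=1$, and let $p(\cdot)$ equal $3$ where $\nu$ is even and $2$ where $\nu$ is odd. On $\{\nu\le n\}$ Jensen's inequality gives $\Gamma_n=0$. On $\{\nu>n\}$,
$$\Gamma_n(\lambda_n)\le\lambda_n^2+\lambda_n^3\le4\,\E_n\big(\varphi(\lambda_n)\chi_{\{n<\nu\le n+2\}}\big).$$
Thus \eqref{Gamma} holds with $C=8$, and \eqref{BDG} follows. On the other hand, for even $n$ the function $f=\chi_{\{\nu=n+1\}}$ satisfies $\|f\|=2^{-(n+1)/2}$ and $\|\E_nf\|\ge\frac12\,2^{-(n+2)/3}$. So the $\E_n$ are not uniformly bounded, and Doob's inequality fails both in $L^{p(\cdot)}$ and in its associate space.

(2) The proof of Theorem \ref{thmAll} uses only that $\varphi(1)$ is a weight, that $\varphi(t)/t^{p_-}$ is nondecreasing and that $\varphi(t)/t^{p_+}$ is nonincreasing. The theorem therefore holds in every Musielak--Orlicz space with these properties.
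\end{remark}

\section{Weights and the John--Nirenberg inequality}

In this section we make the criteria explicit in two cases. First let $p$ be constant, and put
$$\underline w_n=\essinf\big\{\E_n(wy^p):\ y\ge0\text{ is $\F_{n+1}$-measurable},\ \E_ny=1\big\}.$$
For $p>1$ we have $\underline w_n=(\E_n\sigma)^{1-p}$, where $\sigma=w_{n+1}^{-1/(p-1)}$ and $\infty^{1-p}=0$. Indeed, H\"older's inequality gives one bound, and the functions $y=(\sigma\wedge j)/\E_n(\sigma\wedge j)$, $j\to\infty$, give the other. For $p=1$, $\underline w_n$ is the greatest $\F_n$-measurable minorant of $w_{n+1}$.

\begin{theorem}\label{thmWeights}
Let the weight and the filtration be arbitrary.
\begin{enumerate}
\item For $1<p<\infty$, \eqref{BDG} holds in $L^p(w)$ if and only if \eqref{weight} holds.
\item For $0<p<\infty$, \eqref{Ros} holds in $L^p(w)$ if and only if
\begin{equation}\label{FW}
\E_m\sup_{n\ge m}w_n\le Cw_m,\qquad m\ge0.
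\end{equation}
\item For $0<p\le1$, \eqref{BDG} holds in $L^p(w)$ if and only if \eqref{FW} holds and there are $c,C>0$ such that
\begin{equation}\label{bad}
\E_m\sum_{n\ge m}w_n\chi_{\{\underline w_n<cw_n\}}\le Cw_m,\qquad m\ge0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $\Gamma_n(\lambda)=\lambda^p(w_n-\underline w_n)$. Apply Theorem \ref{thmJensen} and Lemma \ref{lemCarleson}(1).

(2) Summing \eqref{FW} over the sets $\{\tau_k=m\}$ gives \eqref{W}. Conversely, let $B\in\F_m$ have positive measure, and choose $k$ with $2^{-p}<2^{kp}\E(w\chi_B)\le1$. Apply \eqref{W} with $\tau_k=m$ on $B$, $\tau_k=\infty$ elsewhere, and all other stopping times infinite. This gives \eqref{FW}. Now use Theorem \ref{thmAll}.

(3) It remains to show that \eqref{J} is equivalent to \eqref{bad}. On $\{\lambda>0\}$ the function $\gamma_n^K(\lambda)$ equals $\gamma_n^K:=\gamma_n^K(1)$. With $c_p=2^p-1$, we claim that
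\begin{equation}\label{sandwich}
\chi_{\{K\underline w_n<w_n\}}\le\gamma_n^K\le\chi_{\{c_pK\underline w_n\le w_n\}}.
\end{equation}
We use the elementary bounds
$$c_p\min(z,z^p)\le(1+z)^p-1\le z^p.$$
On $\{K\underline w_n<w_n\}$ there is $z$ with $\E_nz=1$ and $K\E_n(wz^p)\le w_n$. This proves the left inequality. For the right one, note that $\E_n(wy^p)\ge\underline w_n(\E_ny)^p\ge\underline w_n\E_ny$ whenever $\E_ny\le1$. Given $z$ with $\E_nz\le1$, apply this to $y=z\chi_{\{z>1\}}$. Apply it also to $y=\chi_{\{t<z\le1\}}$ and integrate over $0<t<1$. Adding the results, we get
$$\E_n\big(w((1+z)^p-1)\big)\ge c_p\,\underline w_n\E_nz.$$
So \eqref{cheap} forces $\E_nz=0$ where $c_pK\underline w_n>w_n$, and \eqref{sandwich} is proved.

Assume \eqref{bad} and let $K>1/(c\,c_p)$. By \eqref{sandwich} and Lemma \ref{lemCarleson}(1),
$$\rho\big(\lambda^*\chi_{\{\mathcal N_K(\lambda)>K\}}\big)\le\frac{4^p}K\,\E\sum_n\lambda_n^pw_n\chi_{\{\underline w_n<cw_n\}}\le\frac{4^pC}K\rho(\lambda^*).$$
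Thus \eqref{J} holds for large $K$.

Conversely, assume \eqref{J} and write $w(B)=\E(w\chi_B)$. For $B\in\F_m$ of positive measure, the sequence $\lambda_n=w(B)^{-1/p}\chi_B\chi_{\{n\ge m\}}$ gives
$$w\Big(B\cap\Big\{\sum_{n\ge m}\gamma_n^K>K\Big\}\Big)\le\tfrac12w(B).$$
We apply this again at the stopping times at which the partial sums first exceed $K,2K,\dots$. This yields $w(B\cap\{\sum_{n\ge m}\gamma_n^K>jK\})\le2^{-j}w(B)$. Hence $\E_m\sum_{n\ge m}w_n\gamma_n^K\le2Kw_m$, and \eqref{sandwich} gives \eqref{bad} with $c=1/K$.
\end{proof}

For $w=1$ we obtain a converse to the Burkholder--Gundy theorem for $p<1$. Let $\pi_n$ be the essential infimum of $\E_n\chi_B$ over the sets $B\in\F_{n+1}$ with $\E_n\chi_B>0$ a.e.

\begin{corollary}
Let $0<p<1$. Then \eqref{BDG} holds in $L^p$ if and only if, for some $c>0$,
$$\sup_m\Big\|\E_m\sum_{n\ge m}\chi_{\{\pi_n<c\}}\Big\|_\infty<\infty.$$
In particular, if it holds for one $p\in(0,1)$, then it holds for all of them.
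\end{corollary}

\begin{proof}
It suffices to show that $\underline w_n=\pi_n^{1-p}$ for $w=1$. The functions $y=\chi_B/\E_n\chi_B$ give $\underline w_n\le\pi_n^{1-p}$. Let $\E_ny=1$. On $\{\pi_n>0\}$, the set $\{y>1/\pi_n\}$ has conditional probability less than $\pi_n$, hence zero. Therefore $\E_ny^p\ge\pi_n^{1-p}$.
\end{proof}

We turn to the John--Nirenberg inequality studied in \cite[Section 5]{JZHC}. For $f\in L^2$ put $f_n=\E_nf$, $f_{-1}=0$ and
$$\|f\|_{BMO}=\sup_m\big\|\E_m|f-f_{m-1}|^2\big\|_\infty^{1/2}.$$
Conditions of the type (3) below were considered for function spaces on $\mathbb R^n$ in \cite{LLO}.

\begin{theorem}\label{thmJN}
Let $w=1$ and $0<p_-\le p_+<\infty$. Suppose that the filtration is regular and generates $\F$, and that each $\F_n$ is generated by countably many atoms. The following are equivalent.
\begin{enumerate}
\item The inequalities \eqref{BDG} hold in $L^{p(\cdot)}$.
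\item For all $f\in BMO$ and all stopping times $\tau$,
$$\|(f-f_{\tau-1})\chi_{\{\tau<\infty\}}\|\lesssim\|f\|_{BMO}\|\chi_{\{\tau<\infty\}}\|.$$
\item There are $C,\delta>0$ such that, for every atom $Q$ of any $\F_m$ and every measurable $B\subset Q$,
$$\|\chi_B\|\le C\Big(\frac{\PP(B)}{\PP(Q)}\Big)^\delta\|\chi_Q\|.$$
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\|f\|_{BMO}=1$ and $g_n=(f_n-f_{\tau-1})\chi_{\{\tau\le n\}}$. Put $b_n=g_n^*-g_{n-1}^*$, with $g_{-1}^*=0$. Then $\sum_{n\ge m}b_n\le2\sup_{n\ge m}|f_n-f_{m-1}|$. By the conditional Doob inequality, $b/4$ is a Carleson sequence. It vanishes for $n<\tau$, so \eqref{C} with a single stopping time gives (2).

$(2)\Rightarrow(3)$. Let $\alpha=\PP(B)/\PP(Q)>0$ and
$$\sigma_j=\inf\{n\ge m:\E_n\chi_B\ge(2R_0)^j\alpha\},\qquad j\ge0.$$
Then $\{\sigma_0<\infty\}=Q$. By regularity, the martingale $(\E_n\chi_B)$ is at most $R_0(2R_0)^j\alpha$ at time $\sigma_j$. So the $\sigma_j$ increase strictly while finite, and $\PP(\sigma_{j+1}<\infty|\F_{\sigma_j})\le1/2$. For fixed $i$ it follows that $b_n=\frac12\sum_{j>i}\chi_{\{\sigma_j=n\}}$ is a Carleson sequence.

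Let $f=\sum_nb_n$. By Lemma \ref{lemEnergy}, $\|f\|_{BMO}\le\sqrt3$, and $f_{\sigma_i-1}\le1$ on $\{\sigma_i<\infty\}$. Also $f\ge l/2$ on $\{\sigma_{i+l}<\infty\}$. For a large fixed $l$, (2) therefore gives
$$\|\chi_{\{\sigma_{i+l}<\infty\}}\|\le\tfrac12\|\chi_{\{\sigma_i<\infty\}}\|,\qquad i\ge0.$$
By martingale convergence, $B\subset\{\sigma_j<\infty\}$ a.e. as long as $(2R_0)^j\alpha<1$. This proves (3).

$(3)\Rightarrow(1)$. By Theorem \ref{thmRosenthal} and Proposition \ref{propW} it suffices to prove \eqref{W}. Fix an atom $Q$ of $\F_m$, and write $\langle\cdot\rangle$ for the average over $Q$. Let $T=1/\|\chi_Q\|\ge1$ and $v=T^{p(\cdot)}$. Then $\int_Qv\,d\PP=1$, and (3) gives
$$\int_Bv\,d\PP\lesssim\Big(\frac{\PP(B)}{\PP(Q)}\Big)^{\delta'},\qquad B\subset Q,$$
for some $0<\delta'<1$. For $B=Q\cap\{v>t\langle v\rangle\}$ this yields $\PP(B)/\PP(Q)\lesssim t^{-1/(1-\delta')}$. Hence $\langle v^q\rangle\lesssim\langle v\rangle^q$ for some $q>1$ independent of $Q$.

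The function $\psi(\theta)=\log\langle v^\theta\rangle$ is convex, so $\psi(q\theta)-q\psi(\theta)$ is nondecreasing for $\theta\ge0$. Therefore $\langle v^{q\theta}\rangle\lesssim\langle v^\theta\rangle^q$ uniformly in $0\le\theta\le1$. By Doob's inequality in $L^q$,
\begin{equation}\label{local}
\int_Q\sup_{n\ge m}\E_n\varphi(t)\,d\PP\lesssim\int_Q\varphi(t)\,d\PP,\qquad1\le t\le1/\|\chi_Q\|.
\end{equation}
Now let $\mu(\tau)\le1$. Every atom $Q$ of $\F_m$ contained in $\{\tau_k=m\}$ satisfies $2^k\le1/\|\chi_Q\|$. By \eqref{local}, the terms of \eqref{W} with $k\ge0$ add up to at most $C\mu(\tau)$. The terms with $k<0$ add up to at most $\sum_{k<0}2^{kp_-}$.
\end{proof}

Theorems \ref{thmAll}, \ref{thmJensen} and \ref{thmWeights} also characterize the one-sided estimate $\sup_n\|f_n\|\lesssim\|Sf\|$, by Theorem \ref{thmLattice}. Remark \ref{remUpper} shows that the opposite estimate behaves differently, and our method does not describe it.

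\begin{problem}
For an arbitrary filtration, find all exponents and weights for which the inequality $\|Sf\|\lesssim\|Mf\|$ alone holds in $L^{p(\cdot)}(w)$.
\end{problem}

\end{document}
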